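\documentclass[pra,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\def\>{\rangle}
\def\<{\langle}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Quantum state separation from finitely many copies:\\
exact conditions and failure exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum state separation turns a secretly chosen state $\rho_i$ into a prescribed state $\rho'_i$ without error, at the price of an occasional heralded failure. We determine which separations become possible when finitely many copies of the input are supplied, for arbitrary mixed inputs and outputs. A separation exists if and only if it preserves the inclusions among the supports. It can be made deterministic if and only if, in addition, it creates no orthogonality between intersections of supports. We then bound the optimal failure probability from both sides. For unambiguous discrimination of $n$ mixed states we give a closed formula which is correct within a factor $2n-1$ in every dimension. We also find the exact exponent with which the failure probability decays in the number of copies, for unambiguous discrimination, for exact cloning, for all pure outputs, for generic mixed outputs, and for arbitrary pairs of states.
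\end{abstract}

\maketitle

\section{Introduction}

What can be done with a quantum system depends on how much is known about its state. If the state is known only to belong to a given nonorthogonal set, it can be neither copied \cite{WZ82} nor identified with certainty. Both tasks can be rescued by allowing the machine to announce a failure: a set of pure states can be cloned exactly \cite{DG98}, or discriminated unambiguously \cite{CH98}, precisely when it is linearly independent. Chefles and Barnett \cite{CB98} treated the two tasks as instances of one process, called state separation. Feng, Duan, and Ji \cite{FDJ05} extended this notion to any number of mixed states and to arbitrary outputs. They proved that every separation is possible on a given set if and only if no support lies in the sum of the others. They also bounded the average failure probability from below in terms of pairwise fidelities.

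Two questions remain. The first is which particular separations are possible, and which are possible with certainty. For a fixed number of copies this is a semidefinite feasibility problem, known in several equivalent forms \cite{CJW04,ZL07,HJ12,GJ18}. Closed answers exist for two states, both for probabilistic conversion \cite{RKW11} and for deterministic conversion into pure states \cite{DFY09}. The general criteria, however, grow with the number of copies and do not tell us whether some number is enough. On this point it is known that states become unambiguously distinguishable from many copies when no support contains another \cite{CH01,WY06}. It is also known that three or more distinct pure states can eventually be excluded without error \cite{JM24,RG26}. Deterministic conversion from many copies has been studied, under the name of power universality, for classical distributions whose supports coincide \cite{FF24} or have a common point \cite{VTH24}, and for pairs of quantum states (see Lemma 7 of Ref.~\cite{RU26} and the reference given there). To our knowledge, no criterion covers quantum states with arbitrary supports.

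The second question is how small the failure probability can be. For unambiguous discrimination there are lower bounds \cite{RST03,FD04,HB05,RL05}, a semidefinite program \cite{ESH04}, and exact solutions in special cases \cite{RL05,KKB10}. The optimal exponent is known for minimum-error discrimination of several states \cite{LI16}, and binary tests with an inconclusive outcome and exponentially small errors are analyzed in Ref.~\cite{JR25}. We are not aware of a corresponding result for error-free processing of general mixed states.

The setting is as follows. Let $\rho_1,\dots,\rho_n$, $n\geq2$, be pairwise distinct states on $\HH$, and let $\rho'_1,\dots,\rho'_n$ be arbitrary states on $\HH'$. Both spaces are finite dimensional. (Equal inputs require equal outputs and can be merged.) By an \emph{operation} we mean a completely positive trace nonincreasing map. An \emph{$N$-copy separation} is an operation $\Phi$ such that
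\begin{equation}\label{def}
\Phi(\rho_i^{\otimes N})=(1-f_i)\rho'_i,\qquad f_i<1,
\end{equation}
for all $i$. It is \emph{deterministic} if all $f_i=0$, and then it can be completed to a trace-preserving map. Given prior probabilities $\eta_i>0$, we write $P_f(N)$ for the infimum of $\sum_i\eta_if_i$. In Ref.~\cite{FDJ05} each Kraus operator is formally required to output $\rho'_i$. We constrain only their sum. The two definitions agree for pure outputs, and ours is the one satisfied by the measure-and-prepare protocol of that paper. Unambiguous discrimination is the case of mutually orthogonal outputs, and $N\to M$ cloning is the case $\rho'_i=\rho_i^{\otimes M}$.

The paper is organized around the two questions. In Sec.~II we give necessary and sufficient conditions for a separation, and for a deterministic separation, to exist for some $N$. In Sec.~III we supply upper bounds on the failure probability, complete the known lower bounds so that they match, and obtain exact exponents.

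\section{Conditions of many-copy separation}

For a nonempty set $J\subseteq\{1,\dots,n\}$ put
\begin{equation}
V_J=\bigcap_{j\in J}\supp(\rho_j),\qquad
V'_J=\bigcap_{j\in J}\supp(\rho'_j),
\end{equation}
and let $P_J$ and $P'_J$ be the corresponding projectors. We write $V_i$, $P_i$, and so on when $J=\{i\}$. The zero subspace counts as orthogonal to every subspace, itself included. Throughout, $q=2^n$. The main result of this section is the following.

\begin{theorem}\label{th1}
1) An $N$-copy separation exists for some $N$ if and only if, for all $i$ and $j$,
\begin{equation}\label{C1}
V_i\subseteq V_j\ \Longrightarrow\ V'_i\subseteq V'_j .
\end{equation}
In this case there is an integer $m$ such that $P_f(N)\leq2^{-\lfloor N/m\rfloor}$ for all $N\geq m$.

2) A deterministic $N$-copy separation exists for some $N$ if and only if Eq.~(\ref{C1}) holds and, for all nonempty $J$ and $K$,
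\begin{equation}\label{C2}
V'_J\perp V'_K\ \Longrightarrow\ V_J\perp V_K .
\end{equation}
\end{theorem}

The proof rests on three lemmas. Call an operation $\Psi$ on $N$ copies \emph{admissible} if $\Psi(\rho_i^{\otimes N})$ is supported in $V'_i$ for every $i$, and call $g_i=1-\tr\,\Psi(\rho_i^{\otimes N})$ its failure probabilities. Equivalently, every Kraus operator of $\Psi$ maps $V_i^{\otimes N}$ into $V'_i$. It then also maps $V_J^{\otimes N}$ into $V'_J$. Every separation is admissible, and the first lemma gives a converse at the cost of a fixed number of copies. It uses a familiar device from the comparison of statistical experiments, the inversion of a nearly trivial stochastic matrix, arranged here so as to respect the supports.

\begin{lemma}\label{lem1}
If Eq.~(\ref{C1}) holds, there is an integer $m$ with the following property. For every $N\geq0$ and every admissible $\Psi$ on $N$ copies, there is an $(N+m)$-copy separation with $f_i\leq g_i/2$.
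\end{lemma}

{\it Proof.} Let $m=(n+1)r$. Measure $r$ copies with a fixed informationally complete measurement, and let $k$ label the state whose outcome distribution is closest to the observed frequencies. For each $j$, measure $\{P_j,I-P_j\}$ on $r$ further copies. Report $k$ if the outcome $I-P_j$ has occurred for every $j$ with $V_k\not\subseteq V_j$, and abstain otherwise.

Let $T_{ik}$ be the probability of reporting $k$ on input $\rho_i$, and let $e_i=1-\sum_kT_{ik}$. The outcome $I-P_i$ never occurs on $\rho_i$, so
\begin{equation}\label{pattern}
T_{ik}=0\quad\mbox{unless}\quad V_k\subseteq V_i .
\end{equation}
The inputs are distinct, and $\tr\rho_iP_j<1$ whenever $V_i\not\subseteq V_j$. Hence $T\to I$ as $r\to\infty$. The matrices obeying Eq.~(\ref{pattern}) form a unital algebra, so for large $r$ the inverse $T^{-1}$ exists and obeys it too.

Put $\omega_i=\Psi(\rho_i^{\otimes N})$ and
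\begin{equation}
\tau_k=\sum_i(T^{-1})_{ki}\big[(1-e_ig_i)\rho'_i-e_i\omega_i\big].
\end{equation}
The bracket has trace $1-e_i=\sum_lT_{il}$, so $\tr\,\tau_k=1$. Only indices with $V_i\subseteq V_k$ contribute, so $\tau_k$ is supported in $V'_k$ by Eq.~(\ref{C1}). Moreover, $\tau_k\to\rho'_k$ as $r\to\infty$, uniformly in $N$ and $\Psi$. Since $\rho'_k$ is positive definite on $V'_k$, we can fix $r$ such that every $\tau_k$ is a state and every $e_i\leq1/2$.

Now prepare $\tau_k$ when $k$ is reported, and apply $\Psi$ to the remaining $N$ copies after an abstention. The output is $\sum_kT_{ik}\tau_k+e_i\omega_i=(1-e_ig_i)\rho'_i$. \hfill$\blacksquare$

The subspaces $V_i^{\otimes N}$ need not become orthogonal, or even linearly independent, as $N$ grows. The second lemma, which is the key step, shows that they can still be covered by nearly orthogonal pieces, each located near one intersection. For a projector $P$ on $\HH$ define the projector
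\begin{equation}\label{ball}
B_r(P)=\sum_{|S|\leq r}(I-P)^{\otimes S}\otimes P^{\otimes S^c}
\end{equation}
on $\HH^{\otimes N}$, where $S$ runs over sets of tensor factors. The sum has at most $(N+1)^r$ terms. It follows directly that
\begin{gather}
B_r(P)B_r(\tilde P)=0\quad\mbox{if $P\tilde P=0$ and $N>2r$},\label{ballorth}\\
\tr\,\rho^{\otimes N}B_r(P)\leq(N+1)^r(\tr\rho P)^{N-r}\quad(N>r).\label{ballprob}
\end{gather}

\begin{lemma}\label{lem2}
For every $\varepsilon>0$ there is an integer $L$ such that, for every $N$, there are subspaces $W_J\subseteq\HH^{\otimes N}$ with projectors $\Pi_J$ satisfying

(a) $V_i^{\otimes N}\subseteq\sum_{J\ni i}W_J$ for every $i$;

(b) $\Pi_J\leq B_L(P_J)$ for every $J$;

(c) $\|\Pi_J\Pi_K\|\leq\varepsilon$ whenever $J\neq K$.
\end{lemma}

{\it Proof.} The projectors $P_J-P_{J\cup K}$ and $P_K-P_{J\cup K}$ have trivially intersecting ranges. So there is $c\in(0,1)$ such that their product has norm at most $c$ for all $J,K$. Set $L_1=0$, and choose successively integers $L_{k+1}\geq2L_k$ such that
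\begin{equation}\label{radii}
(s+1)^{2L_k}c^{\,s-2L_k}\leq\varepsilon\quad\mbox{for all }s>L_{k+1}.
\end{equation}
Let $L=L_n$ and $\pi_J=B_{L_{|J|}}(P_J)$. Let $z_J$ project onto the sum of the ranges of the $\pi_{J'}$ with $J'\supsetneq J$. For such $J'$ we have $P_{J'}\leq P_J$, so $\pi_J$ commutes with $\pi_{J'}$, and therefore with $z_J$. Thus
\begin{equation}
\Pi_J=\pi_J(I-z_J)
\end{equation}
is a projector, and it satisfies (b). The range of $\pi_J$ is contained in $W_J$ plus the range of $z_J$. By downward induction on $|J|$ it is contained in $\sum_{J'\supseteq J}W_{J'}$. Since $\pi_{\{i\}}=P_i^{\otimes N}$, this proves (a).

If one of $J,K$ strictly contains the other, then $\Pi_J\Pi_K=0$. Otherwise $U=J\cup K$ strictly contains both, and $k=|U|-1\geq\max(|J|,|K|)$. As $\pi_U\Pi_K=0$,
\begin{equation}
\|\Pi_J\Pi_K\|\leq\|\pi_J(I-\pi_U)\pi_K\| .
\end{equation}
The projector $I-\pi_U$ is the sum of the mutually orthogonal projectors $C_S=(I-P_U)^{\otimes S}\otimes P_U^{\otimes S^c}$ with $s=|S|>L_{k+1}$. Each of them commutes with $\pi_J$ and $\pi_K$, so it suffices to bound $\|\pi_JC_S\pi_K\|$ for one $S$. By Eq.~(\ref{ball}), $\pi_JC_S$ is a sum of at most $(s+1)^{L_k}$ tensor products of projectors, each of which equals $P_J-P_U$ on all but at most $L_k$ factors in $S$. The same holds for $C_S\pi_K$ with $P_K-P_U$. A product of two such terms has norm at most $c^{\,s-2L_k}$. Now (c) follows from Eq.~(\ref{radii}). \hfill$\blacksquare$

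Splitting a tensor power according to the factors that leave a common intersection is also a step in Hartz's work on sums of Fock spaces \cite{HA12}. What yields the decomposition here is that smaller intersections are given much larger radii.

The third lemma turns nearly orthogonal pieces into an operation. It is a block version of the entrywise division of Gram matrices used for pure states \cite{CJW04}. The \emph{Gram operator} $G$ of subspaces $X_1,\dots,X_s$ acts on their external direct sum, and its block $G_{ab}$ is the projector onto $X_a$ restricted to $X_b$. Thus $\sum_{a,b}\<x_a|G_{ab}|x_b\>=\|\sum_ax_a\|^2$ for $x_a\in X_a$. We shall often use that the norm of an $s\times s$ block operator is at most $s$ times the largest norm of a block. Let $\LL$ be the set of nonzero subspaces of the form $V'_J$.

\begin{lemma}\label{lem3}
There is $\delta\in(0,1/4]$, depending only on the outputs, with the following property. Let $X_1,\dots,X_s$, $s\leq q$, be linearly independent subspaces of $\HH^{\otimes N}$ with Gram operator $G$, and let $\alpha_1,\dots,\alpha_s\in\LL$. Suppose that a Hermitian $\Gamma\leq G$ satisfies $\|\Gamma-I\|\leq\delta$, and that $\Gamma_{ab}=0$ whenever $\alpha_a\perp\alpha_b$. Then there is an operation whose Kraus operators $A_k$ map $X_a$ into $\alpha_a$, vanish on $(\sum_aX_a)^\perp$, and satisfy
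\begin{equation}\label{gram}
\sum_k\Big\|A_k\sum_ax_a\Big\|^2=\sum_{a,b}\<x_a|\Gamma_{ab}|x_b\>
\end{equation}
for all $x_a\in X_a$.
\end{lemma}

{\it Proof.} Choose unit vectors $u_\alpha\in\alpha$, $\alpha\in\LL$, such that $\<u_\alpha|u_\beta\>\neq0$ whenever $\alpha\not\perp\beta$. This is possible because a finite product of nonzero real polynomials is nonzero. Let $\mu$ be the least modulus of these inner products, and put $\delta=\mu/q$.

Define $\Omega_{ab}=\Gamma_{ab}/\<u_{\alpha_a}|u_{\alpha_b}\>$ if $\alpha_a\not\perp\alpha_b$, and $\Omega_{ab}=0$ otherwise. Then $\Omega$ is Hermitian and every block of $\Omega-I$ has norm at most $1/q$. Hence $\Omega\geq0$. For an orthonormal basis $\{|k\>\}$ of the external direct sum, set
\begin{equation}
A_k\sum_ax_a=\sum_a\<k|\Omega^{1/2}|x_a\>\,u_{\alpha_a},
\end{equation}
and let $A_k$ vanish on the orthogonal complement. Summing the squared norms over $k$ gives Eq.~(\ref{gram}). Finally, $\Gamma\leq G$ gives $\sum_kA_k^\dag A_k\leq I$. \hfill$\blacksquare$

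{\it Proof of Theorem 1.} If $V_i\subseteq V_j$, every Kraus operator of a separation maps $V_i^{\otimes N}$ into $V'_j$. Since $f_i<1$, this gives $V'_i\subseteq V'_j$. Conversely, assume Eq.~(\ref{C1}). Lemma~\ref{lem1} with $N=0$ and $\Psi=0$ gives an $m$-copy separation with $f_i\leq1/2$. A separation is itself admissible, so each further application of the lemma halves the failure probabilities. This proves 1).

By 1) and Lemma~\ref{lem1}, statement 2) follows from the next claim, which does not involve Eq.~(\ref{C1}).

\emph{An admissible operation with all $g_i=0$ exists for some $N$ if and only if Eq.~(\ref{C2}) holds.}

Suppose that such an operation exists, with Kraus operators $A_k$. Then $\sum_kA_k^\dag A_k$ acts as the identity on every $V_i^{\otimes N}$. If $V'_J\perp V'_K$, $x\in V_J$, and $y\in V_K$, then
\begin{equation}
\<x|y\>^N=\sum_k\<A_kx^{\otimes N}|A_ky^{\otimes N}\>=0 .
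\end{equation}
So Eq.~(\ref{C2}) is necessary.

Now assume Eq.~(\ref{C2}). Apply Lemma~\ref{lem2} with $\varepsilon=\delta/q$, and take $N>2L$. If $V'_J\perp V'_K$, then $P_JP_K=0$, and so $W_J\perp W_K$ by (b) and Eq.~(\ref{ballorth}). In particular, $W_J=0$ whenever $V'_J=0$. By (c), the Gram operator $G$ of the remaining $W_J$ satisfies $\|G-I\|\leq\delta<1$, so they are linearly independent. Lemma~\ref{lem3} therefore applies with $X_J=W_J$, $\alpha_J=V'_J$, and $\Gamma=G$. The resulting operation preserves the trace on $\sum_JW_J$. By (a), its Kraus operators map $V_i^{\otimes N}$ into $\sum_{J\ni i}V'_J=V'_i$. It is thus admissible, with all $g_i=0$. \hfill$\blacksquare$

Neither condition involves the eigenvalues of the states or the sizes of their overlaps. These affect only the number of copies needed. Applying the deterministic separation to successive blocks of copies, we also see that Eqs.~(\ref{C1}) and (\ref{C2}) characterize when $\rho_i$ can be converted exactly into $\rho'_i$ at a positive rate.

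As an application, consider state exclusion, where one must name a state that was not prepared.

\begin{corollary}\label{cor1}
The following statements are equivalent:

1) For some $N$ there is a measurement $\{E_1,\dots,E_n\}$, $\sum_kE_k=I$, with $\tr\,E_k\rho_k^{\otimes N}=0$ for all $k$.

2) $V_J\perp V_{J^c}$ for every nonempty proper subset $J$ of $\{1,\dots,n\}$.
\end{corollary}

{\it Proof.} Let $V'_i={\rm span}\{|k\>:k\neq i\}\subseteq\mathbb{C}^n$. Statement 1) holds exactly when there is an admissible operation with all $g_i=0$. Indeed, one can prepare $|k\>$ on outcome $k$, and conversely one can measure the output in this basis. Here $V'_J\perp V'_K$ if and only if $J\cup K=\{1,\dots,n\}$, so Eq.~(\ref{C2}) is equivalent to 2). The claim in the proof of Theorem~\ref{th1} now applies. \hfill$\blacksquare$

Reference~\cite{RG26} also requires every outcome to occur for some input. For this it is necessary and sufficient to add that no $V_k$ contains all the other supports: one first measures $\{P_k,I-P_k\}$ on an extra copy, with $k$ random, and announces $k$ on the second outcome.

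For $n\geq3$ distinct pure states, statement 2) always holds, and we recover the results of Refs.~\cite{JM24,RG26}. For mixed states it can fail even when the supports have no common vector and none contains another. Take $V_1={\rm span}\{|0\>,|1\>\}$, $V_2={\rm span}\{|0\>,|2\>\}$, and $V_3={\rm span}\{|0\>+|1\>+|2\>\}$. Since $V_1\cap V_2\not\perp V_3$, no number of copies allows perfect exclusion. This also shows that Eq.~(\ref{C2}) cannot be reduced to conditions on pairs of states and on vanishing intersections.

\section{Two-sided bounds on average failure probability}

We begin with one copy and with unambiguous discrimination, after which any output can be prepared. A strategy consists of operators $E_i\geq0$ with $\sum_iE_i\leq I$ and $E_i\rho_j=0$ for $j\neq i$. Let $P_f^{UD}$ be the minimum of $\sum_i\eta_i\tr\rho_i(I-E_i)$. For positive operators we write $F(\sigma,\tau)=\|\sqrt\sigma\sqrt\tau\|_1$. By polar decomposition, $F(AA^\dag,BB^\dag)=\|A^\dag B\|_1$ for all $A$ and $B$.

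\begin{theorem}\label{th2}
Let $Q_i$ project onto $\sum_{j\neq i}V_j$, and put
\begin{equation}
\Lambda=\Big(\sum_i\sqrt{\eta_i\tr\rho_iQ_i}\Big)^2+\sum_{i\neq j}\sqrt{\eta_i\eta_j}\,F(\rho_i,\rho_j).
\end{equation}
Then
\begin{equation}
\frac{\Lambda}{2n-1}\leq P_f^{UD}\leq\Lambda .
\end{equation}
\end{theorem}

We need one lemma for each direction. In the first, Eq.~(\ref{lowF}) is the inequality behind Theorem 3 of Ref.~\cite{FDJ05}. Equation~(\ref{lowP}) extends to general separations a constraint known for the discrimination of two states \cite{HB05,RL05}.

\begin{lemma}\label{lem4}
Let $\Phi$ be an operation with $\Phi(\rho_i)=(1-f_i)\rho'_i$, where $0\leq f_i\leq1$. Then
\begin{gather}
F(\rho_i,\rho_j)\leq\sqrt{f_if_j}+\big(1-\sqrt{f_if_j}\big)F(\rho'_i,\rho'_j),\label{lowF}\\
\tr\rho_iP_J\leq f_i+(1-f_i)\tr\rho'_iP'_J .\label{lowP}
\end{gather}
\end{lemma}

{\it Proof.} Complete $\Phi$ to a trace-preserving map by adding an orthogonal failure flag. Equation~(\ref{lowF}) follows from the monotonicity of fidelity and $\sqrt{(1-f_i)(1-f_j)}\leq1-\sqrt{f_if_j}$. Next, let $A_k$ be the Kraus operators of $\Phi$. The operator $\sum_kA_k^\dag(I-P'_J)A_k$ lies between $0$ and $I$ and annihilates $V_J$, so it is at most $I-P_J$. Its expectation in $\rho_i$ gives Eq.~(\ref{lowP}). \hfill$\blacksquare$

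\begin{lemma}\label{lem5}
Let $\sigma_i\geq0$ be supported in subspaces $X_i$ of a finite-dimensional space, and let $Q_i$ project onto $\sum_{j\neq i}X_j$. There are $E_i\geq0$ with $E_iQ_i=0$ and $\sum_iE_i\leq I$ such that
\begin{equation}
\sum_i\tr\,\sigma_i(I-E_i)\leq\Big(\sum_i\sqrt{t_i}\Big)^2+\sum_{i\neq j}F(\sigma_i,\sigma_j),
\end{equation}
where $t_i=\tr\,\sigma_iQ_i$.
\end{lemma}

{\it Proof.} Put $R_i=I-Q_i$. For $\nu>0$ and $i\neq j$ define
\begin{gather}
s_i=(R_i\sigma_iR_i+\nu I)^{1/2},\qquad Z_{ij}=s_iR_iR_js_j,\\
Y_{ij}=s_i^{-1}(Z_{ij}Z_{ij}^\dag)^{1/2}s_i^{-1},\qquad Y_i=\sum_{j\neq i}Y_{ij}.
\end{gather}
Since $Z_{ji}=Z_{ij}^\dag$, the singular value decomposition of $Z_{ij}$ shows that
\begin{equation}
\begin{pmatrix}Y_{ij}&-R_iR_j\\-R_jR_i&Y_{ji}\end{pmatrix}\geq0 .
\end{equation}
Let $R$ be the column of the operators $R_i$, and let $D=\bigoplus_i(I+Y_i)$. Summing over the pairs $i<j$ and using $R_i\leq I$, we get $RR^\dag\leq D$. Equivalently, $R^\dag D^{-1}R\leq I$. Hence the operators
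\begin{equation}
E_i=R_i(I+Y_i)^{-1}R_i
\end{equation}
satisfy the constraints. From $I-(I+Y_i)^{-1}\leq Y_i$ and $R_i\sigma_iR_i\leq s_i^2$ we obtain
\begin{equation}
\tr\,\sigma_i(I-E_i)\leq t_i+\tr\,s_i^2Y_i=t_i+\sum_{j\neq i}\|Z_{ij}\|_1 .
\end{equation}
As $\nu\to0$, the norm $\|Z_{ij}\|_1$ tends to
\begin{equation}
F(R_i\sigma_iR_i,R_j\sigma_jR_j)=\|\sqrt{\sigma_i}R_iR_j\sqrt{\sigma_j}\|_1 .
\end{equation}
For $i\neq j$ we have $Q_i\sqrt{\sigma_j}=\sqrt{\sigma_j}$ and $\sqrt{\sigma_i}Q_j=\sqrt{\sigma_i}$. Therefore
\begin{equation}
\sqrt{\sigma_i}R_iR_j\sqrt{\sigma_j}=\sqrt{\sigma_i}Q_iQ_j\sqrt{\sigma_j}-\sqrt{\sigma_i}\sqrt{\sigma_j}.
\end{equation}
By the Cauchy-Schwarz inequality, this has trace norm at most $\sqrt{t_it_j}+F(\sigma_i,\sigma_j)$. The constraints define a compact set, so a limit point of the $E_i$ has the required properties. \hfill$\blacksquare$

{\it Proof of Theorem 2.} The upper bound is Lemma~\ref{lem5} with $\sigma_i=\eta_i\rho_i$. For the lower bound, take an optimal strategy and put $f_i=\tr\rho_i(I-E_i)$. Since $E_i\leq I-Q_i$, we have $f_i\geq\tr\rho_iQ_i$. So the first term of $\Lambda$ is at most $nP_f^{UD}$. Equation~(\ref{lowF}) with orthogonal outputs gives
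\begin{equation}
\sqrt{\eta_i\eta_j}\,F(\rho_i,\rho_j)\leq\tfrac12(\eta_if_i+\eta_jf_j),
\end{equation}
so the second term is at most $(n-1)P_f^{UD}$. \hfill$\blacksquare$

The condition of Ref.~\cite{FDJ05} for all separations to be possible reads $\tr\rho_iQ_i<1$ for all $i$. Theorem~\ref{th2} is a quantitative form of it: under that condition $P_f(1)\leq\Lambda$ for every choice of outputs, and for orthogonal outputs this is optimal within a factor $2n-1$.

The factor does not depend on the dimension, so the theorem can be applied to tensor powers.

\begin{corollary}\label{cor2}
Suppose that $V_i\not\subseteq V_j$ for all $i\neq j$, and let
\begin{equation}
\kappa_0=\max_{i\neq j}\,\max\{F(\rho_i,\rho_j),\ \tr\rho_iP_j\}.
\end{equation}
There is a constant $C_0$ such that, for all large $N$,
\begin{equation}\label{theta}
(1-\kappa_0)\,\eta_{\min}\,\kappa_0^N\leq P_f(N)\leq C_0\,\kappa_0^N ,
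\end{equation}
where $\eta_{\min}=\min_i\eta_i$. This holds both for unambiguous discrimination and for $N\to M$ cloning, uniformly in $M>N$.
\end{corollary}

{\it Proof.} Hartz \cite{HA12} proved that, for finitely many subspaces $V_j$ of a finite-dimensional space, the algebraic sum of the Fock spaces $\bigoplus_{N\geq0}V_j^{\otimes N}$ is closed. By the open mapping theorem, the sum of their projectors is then bounded below on its range. So there is a constant $\gamma$, independent of $N$, such that the projector onto $\sum_{j\neq i}V_j^{\otimes N}$ is at most $\gamma\sum_{j\neq i}P_j^{\otimes N}$ for each $i$. For the states $\rho_i^{\otimes N}$ this gives $\Lambda\leq(n-1)(n\gamma+1)\kappa_0^N$. Since $\kappa_0<1$, for large $N$ the optimal measurement has all $f_i<1$. Preparing the output after it proves the upper bound.

For cloning, let $x$ be one of the numbers in the definition of $\kappa_0$, and let $f=\max_if_i$. Lemma~\ref{lem4} gives $x^N\leq f+(1-f)x^M$. Hence $f\geq x^N-x^M\geq(1-x)x^N$, and we take $x=\kappa_0$. For discrimination the term $x^M$ is absent. \hfill$\blacksquare$

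Thus, up to a constant factor in the failure probability, producing one extra copy is as hard as identifying the state.

We now turn to general fixed outputs. Let $\kappa$ be the largest of the numbers
\begin{equation}\label{kappa}
\begin{array}{ll}
\tr\rho_iP_J&\mbox{with }V'_i\perp V'_J,\\[2pt]
F(\rho_i,\rho_j)&\mbox{with }V'_i\perp V'_j,
\end{array}
\end{equation}
or zero if there are none. The first line includes all $i$ and $J$ with $V'_J=0$. Under Eq.~(\ref{C1}) we have $\kappa<1$.

Call the outputs \emph{regular} if, whenever $\alpha\in\LL$ is orthogonal to some member of $\LL$, each $V'_i$ either equals $\alpha$ or meets it only in $0$. The outputs are regular if any two of their supports are equal or intersect trivially, and in particular if they are pure. They are regular if no two members of $\LL$ are orthogonal, which is the generic situation. For $n=2$ they are always regular.

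\begin{theorem}\label{th3}
Suppose that Eq.~(\ref{C1}) holds. Then $P_f(N)\geq\eta_{\min}\kappa^N$. If the outputs are regular, there are constants $C_1$ and $L$ such that, for all large $N$,
\begin{equation}
\eta_{\min}\,\kappa^N\leq P_f(N)\leq C_1N^L\kappa^N .
\end{equation}
In particular, $P_f(N)^{1/N}\to\kappa$.
\end{theorem}

{\it Proof.} The lower bound is Lemma~\ref{lem4} applied to the inputs $\rho_i^{\otimes N}$. For the upper bound we construct an admissible operation. It first discards the pieces $W_J$ for which no output is available, and then removes the overlaps between pieces that need orthogonal outputs.

Take $\delta$ from Lemma~\ref{lem3}, put $\zeta=\delta/(2q)$ and $\theta=\zeta/4$, and apply Lemma~\ref{lem2} with $\varepsilon=\theta/q$ and $N>L$. By (c), for all $x_J\in W_J$,
\begin{equation}\label{riesz}
\Big|\,\big\|\textstyle\sum_Jx_J\big\|^2-\sum_J\|x_J\|^2\Big|\leq\theta\sum_J\|x_J\|^2 .
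\end{equation}
For any subfamily of the $W_J$, the nonzero eigenvalues of $\sum\Pi_J$ are those of the Gram operator, and so are at least $1/2$. The projector onto the sum of the subfamily is therefore at most $2\sum\Pi_J$. Let $O_i$ project onto the sum of the $W_J$ with $V'_J\perp V'_i$. By (b) and Eq.~(\ref{ballprob}),
\begin{equation}\label{lambda}
\tr\rho_i^{\otimes N}O_i\leq\lambda:=2q(N+1)^L\kappa^{N-L}.
\end{equation}
Note that $\kappa^N\leq\lambda$. Below, $O(\lambda)$ hides constants independent of $N$.

Let $Q$ project onto the sum of the $W_J$ with $V'_J=0$. For $\alpha\in\LL$ let
\begin{equation}
X_\alpha=(I-Q)\sum_{J:\,V'_J=\alpha}W_J,
\end{equation}
with projector $\Theta_\alpha$. From (a) and the definitions,
\begin{gather}
(I-Q)V_i^{\otimes N}\subseteq\sum_{\alpha\subseteq V'_i}X_\alpha,\label{cover}\\
Q\leq O_i,\qquad\Theta_\beta\leq O_i\ \mbox{ if }\beta\perp V'_i .\label{dom}
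\end{gather}
Consider vectors $y_\alpha=(I-Q)\sum_{J:V'_J=\alpha}x_J$. The number $\|\sum_\alpha y_\alpha\|^2$ is the minimum of $\|\sum_Jx_J\|^2$ over the components with $V'_J=0$. By Eq.~(\ref{riesz}), it lies between $1-\theta$ and $1+\theta$ times $\sum_{J:V'_J\neq0}\|x_J\|^2$. The same argument for one $\alpha$ at a time gives the same bounds for $\sum_\alpha\|y_\alpha\|^2$. Hence the Gram operator $G$ of the $X_\alpha$ satisfies
\begin{equation}
\|G-I\|\leq\frac{2\theta}{1-\theta}\leq\zeta .
\end{equation}
In particular, the $X_\alpha$ are linearly independent.

Fix an orthogonal pair $\alpha,\beta\in\LL$. By regularity, $\alpha\subseteq V'_i$ implies $V'_i=\alpha$, and no other member of $\LL$ is contained in $\alpha$. By Eq.~(\ref{cover}), the operator
\begin{equation}
\sigma_\alpha=\sum_{i:\,V'_i=\alpha}(I-Q)\rho_i^{\otimes N}(I-Q)
\end{equation}
is thus supported in $X_\alpha$. The same holds for $\beta$. Equations~(\ref{lambda}) and (\ref{dom}) show that $\tr\,\sigma_\alpha\Theta_\beta$ and $\tr\,\sigma_\beta\Theta_\alpha$ are at most $n\lambda$. Write $\sigma_\alpha=AA^\dag$, where $A$ is the row of the operators $(I-Q)\sqrt{\rho_i}^{\otimes N}$, and likewise for $\sigma_\beta$. The triangle inequality over the blocks gives
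\begin{align}
F(\sigma_\alpha,\sigma_\beta)&\leq\sum_{i,j}\big\|\sqrt{\rho_i}^{\otimes N}(I-Q)\sqrt{\rho_j}^{\otimes N}\big\|_1\nonumber\\
&\leq\sum_{i,j}\big(F(\rho_i,\rho_j)^N+\lambda\big)\leq2n^2\lambda,
\end{align}
where the sums run over $V'_i=\alpha$ and $V'_j=\beta$.

We now magnify the overlap of the two pieces. Since $\|G_{\alpha\beta}\|\leq\zeta$, the block operator with identities on the diagonal and off-diagonal block $G_{\alpha\beta}/\zeta$ is positive. Factorizing it gives isometries $U_\alpha$ and $U_\beta$, from $X_\alpha$ and $X_\beta$ into a common space, with $U_\alpha^\dag U_\beta=G_{\alpha\beta}/\zeta$. Apply Lemma~\ref{lem5} to their ranges and to the operators $U_\alpha\sigma_\alpha U_\alpha^\dag$ and $U_\beta\sigma_\beta U_\beta^\dag$. The quantities appearing in that lemma are
\begin{equation}
\zeta^{-2}\tr\,\sigma_\alpha\Theta_\beta,\quad
\zeta^{-2}\tr\,\sigma_\beta\Theta_\alpha,\quad
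\zeta^{-1}F(\sigma_\alpha,\sigma_\beta),
\end{equation}
and all are $O(\lambda)$. Let $E_\alpha,E_\beta$ be the resulting operators. Define a positive operator $D^{\alpha\beta}$ on $X_\alpha\oplus X_\beta$ by
\begin{equation}
D^{\alpha\beta}_{ab}=\zeta\,U_a^\dag(I-E_\alpha-E_\beta)U_b,\qquad a,b\in\{\alpha,\beta\}.
\end{equation}
Because $E_\alpha U_\beta=0$ and $E_\beta U_\alpha=0$, its off-diagonal block is exactly $G_{\alpha\beta}$. Its diagonal blocks have norm at most $\zeta$, and
\begin{equation}\label{cost}
\tr\,\sigma_\alpha D^{\alpha\beta}_{\alpha\alpha}+\tr\,\sigma_\beta D^{\alpha\beta}_{\beta\beta}=O(\lambda).
\end{equation}

Put $\Gamma=G-\sum D^{\alpha\beta}$, where the sum runs over unordered orthogonal pairs and each term is extended by zero. Then $\Gamma\leq G$, and $\Gamma_{\alpha\beta}=0$ for $\alpha\perp\beta$. The diagonal and off-diagonal parts of $\Gamma-I$ each have norm at most $q\zeta$, so $\|\Gamma-I\|\leq\delta$. Let $\Psi$ be the operation given by Lemma~\ref{lem3}. Its Kraus operators vanish on the range of $Q$, so it is admissible by Eq.~(\ref{cover}).

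For $x\in V_i^{\otimes N}$, regard $y=(I-Q)x$ as a vector of $\bigoplus_\alpha X_\alpha$. By Eq.~(\ref{gram}),
\begin{equation}
\|x\|^2-\tr\,\Psi(|x\>\<x|)=\|Qx\|^2+\sum\<y|D^{\alpha\beta}|y\>.
\end{equation}
By regularity, a term of the sum vanishes unless $V'_i$ equals $\alpha$ or $\beta$, and then $y$ lies in the corresponding single piece. Averaging over an eigenbasis of $\rho_i^{\otimes N}$ and using Eqs.~(\ref{lambda}), (\ref{dom}), and (\ref{cost}), we find $g_i=O(\lambda)$. Lemma~\ref{lem1} then gives $P_f(N+m)=O(\lambda)$, which is the desired bound. \hfill$\blacksquare$

Let us compare these results with the earlier bounds. For discrimination and cloning from $N$ copies, the bounds of Refs.~\cite{FD04,FDJ05}, including their iterated versions, are at most a constant times $\max_{i\neq j}F(\rho_i,\rho_j)^N$. Corollary~\ref{cor2} shows that they have the correct order exactly when no $\tr\rho_iP_j$ exceeds the largest fidelity. For example, if $\rho_1={\rm diag}(\frac12,\frac12,0)$ and $\rho_2={\rm diag}(0,\frac18,\frac78)$, they are of order $4^{-N}$, while the optimum is of order $2^{-N}$. For discrimination of two states, the lower bound in Eq.~(\ref{theta}) already follows from Refs.~\cite{RST03,HB05,RL05}. What we add there is that it is attained, for noncommuting states and for any $n$.

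For nonorthogonal outputs the difference is larger. Let
\begin{equation}
\rho_i=p|0\>\<0|+(1-p)|v_i\>\<v_i|,\qquad i=1,2,
\end{equation}
where $0<p<1$, the $v_i$ are orthogonal to $|0\>$, and $a=|\<v_1|v_2\>|\in(0,1)$. If the outputs are orthogonal, then $\kappa=p+(1-p)a$. If they are pure with overlap $a'\in(0,1)$, then $\kappa=p$, although the bound of Ref.~\cite{FDJ05} vanishes for all large $N$. If their supports intersect nontrivially, then $\kappa=0$ and the separation is eventually deterministic.

The second case also shows that the polynomial factor in Theorem~\ref{th3} cannot be dropped. Suppose that $a^\ell>a'$. For each set $S$ of $\ell$ factors, the state $|v_i\>^{\otimes S}|0\>^{\otimes S^c}$ occurs in $\rho_i^{\otimes N}$ with weight $p^{N-\ell}(1-p)^\ell$, and it must be sent to the $i$th output. By Eq.~(\ref{lowF}), one of these two states fails with probability at least $(a^\ell-a')/(1-a')$. Summing over $S$, we see that $P_f(N)$ is at least a constant times $N^\ell p^N$.

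\section{Conclusion}

With finitely many copies, the supports of the states decide which error-free tasks can be performed. Inclusions between supports are the only obstacle to a separation, and nonorthogonality between their intersections is the only further obstacle to a deterministic one. We have also determined the failure probability of unambiguous discrimination within a dimension-independent factor, and the exact failure exponent for discrimination, for cloning, and for all regular outputs. For outputs that are not regular, Theorem~\ref{th1} still decides whether the failure probability eventually vanishes, and Theorems~\ref{th1} and \ref{th3} bound it between two exponentials, but we have not determined the exponent. Nor have we optimized the number of copies needed for a deterministic separation.

\end{document}
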